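\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\Con}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inp}[2]{\langle #1 | #2 \rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\bf A short construction of the evolution system for paraxial
wave equations with non-smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of de Hoop,
H\"ormann and Oberguggenberger on paraxial equations of Schr\"odinger
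type with non-Lipschitz coefficients. One factorization determines the
domain of the generators. One passage to the limit then yields the
evolution system, its lateral $H^2$-regularity and its continuity in
the frequency. The original statement needs two qualifications,
concerning symbols of positive order and the class in which uniqueness
holds. Counterexamples show that neither can be omitted.
\end{abstract}

\section{Introduction}

A wave that travels close to a preferred direction is often modeled by
a paraxial equation, in which the coordinate $z$ along that direction
is the evolution variable (cf.\ \cite{Cl}). The medium enters through
the principal part, and in seismology it may be rough. For second order
wave equations, solvability can be lost below log-Lipschitz regularity
of the coefficients \cite{CL}. De Hoop, H\"ormann and Oberguggenberger
\cite{dHHO}, motivated by scattering near the core-mantle boundary,
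showed that the paraxial equation
\[
  \partial_z u - i \dv\big(c(z,x,D_t)\nabla u\big) = f,
  \qquad x\in\R^2,
\]
tolerates more. It propagates lateral $H^2$-regularity when the
variation of $c$ in $x$ is merely of class $H^{1+r}$, $r>0$. Their
result was later related to generalized function solutions in \cite{Ho}.

The proof in \cite{dHHO} has three stages. The domain of the generator
is found by a three-part bootstrap, using products of distributions in
Sobolev spaces of negative order. The generation theorem for
non-autonomous equations, which goes back to Kato \cite{K53}, is applied
at each time frequency $\tau$. Finally, the proof of that theorem is
reopened and combined with the Trotter--Kato theorem and a second
bootstrap to obtain continuity in $\tau$.

Here the first stage becomes a Neumann series, the second a three-step
argument on bounded operators, and the third disappears. The reason is
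that we work from the outset in a Banach space of continuous functions
of $\tau$, so that continuity in $\tau$ is part of being an element of
the space. We need Sobolev's embedding, Picard iteration and elementary
facts on self-adjoint operators. No theorem on elliptic regularity,
semigroups or evolution systems is quoted.

\begin{remark}[{\bf The statement to be proved}]
The main result of \cite{dHHO} is Theorem 4.2 (in the arXiv numbering).
It allows symbols of any order $m$ in $\tau$; the physical model has
$m=-1$. Taken literally it is false in two respects.

(i) For $m\le0$ we prove all its assertions on existence, representation
and regularity. For $m>0$ we prove them locally in $\tau$, and hence in
full for band-limited data. Globally in $\tau$ they can fail for every
$m>0$ (Example \ref{ex:growth}).

(ii) Uniqueness is derived in \cite{dHHO} at each fixed frequency. We
prove this, and also uniqueness among solutions whose Fourier transform
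in time is a locally integrable function, uniformly in $z$. Among
arbitrary temperate distributions uniqueness fails (Example
\ref{ex:nonunique}).
\end{remark}

\begin{remark}[{\bf Related methods}]
The tools are classical, and the simplification lies in their
arrangement. Yosida approximations were applied to non-autonomous
equations by Kisy\'nski \cite{Ki}. Claim 2 below varies the usual
Hilbert space proof of the Hille--Yosida theorem \cite[Chapter 7]{Br}.
The conjugated propagator and its series are due to Kato \cite{K70};
see also Dorroh's simplification \cite{Do}, and \cite{K73} for
approximation in the stronger norm. Lemma \ref{lem:domain} is a
perturbation argument of Kato--Rellich type. The shortest earlier
construction at fixed frequency that we know is that of Schmid and
Griesemer \cite{SG}. It takes the common domain and the frozen groups
as given and relies on weak compactness and uniform convexity, which
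are not available in spaces of continuous functions of $\tau$.
\end{remark}

Section 2 fixes the setting. The evolution system is constructed in
Section 3, and the main theorem follows in Section 4. The appendix
contains the two counterexamples, which play no part in the proof.

\section{The Cauchy problem: coefficients and solution spaces}

Let $d\le2$ and $Z>0$. We write $L^2$ and $H^s$ for the spaces over
$\R^d$, and $\|\cdot\|$ and $\inp{\cdot}{\cdot}$ for the norm and inner
product of $L^2$. The space $\Sch'(\R;E)$ of continuous linear maps from
$\Sch(\R)$ into a Banach space $E$ carries the topology of pointwise
convergence. The hypotheses are those of \cite{dHHO}.

\begin{assumption}\label{ass}
The symbol is $c(z,x,\tau)=c_0+\sum_{l=1}^N c_l(z,x)h_l(\tau)$, where
\begin{enumerate}
\item[(i)] each $h_l$ is a real smooth symbol of order $m\in\R$, with
  $h_l(0)\ne0$;
\item[(ii)] $c_0>0$ is constant;
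\item[(iii)] each $c_l$ is real and lies in
  $\Con^1([0,\infty),H^{1+r})$, for some $0<r<1$;
\item[(iv)] $c\ge c_0$ everywhere.
\end{enumerate}
\end{assumption}

Put $A(\tau;z)y=\dv(c(z,\cdot,\tau)\nabla y)$. With $v=\F_tu$,
$g=\F_tf$ and $v_0=\F_tu_0$, the Cauchy problem with initial value
$u_0$ reads
\begin{equation}\label{CP}
  \partial_z v-iAv=g,\qquad v|_{z=0}=v_0 .
\end{equation}
We call $u\in\Con^1([0,Z],\Sch'(\R;L^2))$ a \emph{strong solution} if it
is $H^2$-valued, that is, $u(z)(\phi)\in H^2$ for all $z$ and all
$\phi\in\Sch(\R)$, and if \eqref{CP} holds with
$(Av)(\phi)=c_0\Delta v(\phi)+\sum_l\dv(c_l\nabla v(h_l\phi))$.
We say that $u$ has a \emph{spectral density} if each $v(z)$ is a
locally integrable $L^2$-valued function and
$\sup_z\int_{-T}^T\|v(z,\tau)\|\,d\tau<\infty$ for every $T$.

Throughout, $I$ is an open interval on which all $h_l$ are bounded. Any
bounded interval will do, and $I=\R$ is allowed when $m\le0$. We set
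\[
  X=\Con_0(I,L^2),\qquad Y=\Con_0(I,H^2).
\]
These are the spaces of continuous functions vanishing at the ends of
$I$, with the supremum norms. The products $\phi(\tau)y$ with
$\phi\in\D(I)$, $y\in H^2$ span a dense subspace of both. When $\tau$ is
omitted from an operator, the operator acts pointwise in $\tau$, as in
$(A(z)y)(\tau)=A(\tau;z)y(\tau)$.

\section{Evolution system}

\subsection{The generator at frozen depth and frequency}

For $d\le2$ we have the Sobolev embeddings $H^{1+r}\subset L^\infty$ and
$H^s\subset L^{2/(1-s)}$, $0<s<1$. By H\"older's inequality,
\begin{equation}\label{holder}
  \|\nabla b\cdot\nabla y\|
  \le\|\nabla b\|_{L^{2/(1-r)}}\|\nabla y\|_{L^{2/r}}
  \le C\|b\|_{H^{1+r}}\|y\|_{H^{2-r}} .
\end{equation}
Thus $\dv(b\nabla y)=b\Delta y+\nabla b\cdot\nabla y$ defines a bounded
bilinear map $H^{1+r}\times H^2\to L^2$. It follows that
$A(\tau;z)\in L(H^2,L^2)$ is continuous in $(\tau,z)$ and that
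$A\in\Con^1([0,Z],L(Y,X))$.

\begin{lemma}\label{lem:domain}
The operator $A=A(\tau;z)$ with domain $H^2$ is self-adjoint and
nonpositive, and $\|y\|_{H^2}\le C(\|Ay\|+\|y\|)$ uniformly for
$(\tau,z)\in I\times[0,Z]$.
\end{lemma}

\begin{proof}
Integration by parts shows that $A$ is symmetric and nonpositive. For
$\lambda\ge1$ we factor
\[
  \lambda c-A=c\,(1-T)(\lambda-\Delta),\qquad
  T=c^{-1}\nabla c\cdot\nabla(\lambda-\Delta)^{-1}.
\]
By Plancherel's theorem, $(\lambda-\Delta)^{-1}\colon L^2\to H^{2-r}$
has norm at most $\lambda^{-r/2}$. Hence \eqref{holder} gives
$\|T\|_{L(L^2)}\le1/2$ for a large $\lambda$ independent of $(\tau,z)$.
Then $\lambda c-A\colon H^2\to L^2$ is bijective with uniformly bounded
inverse, which proves the estimate. Being symmetric and onto,
$\lambda c-A$ is self-adjoint. So is $A$, since $\lambda c$ is real and
bounded.
\end{proof}

For $0<\eps\le1$ we may now form the bounded self-adjoint operators
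\[
  J_\eps=(1-\eps A)^{-1},\qquad A_\eps=AJ_\eps=(J_\eps-1)/\eps .
\]
Each $J_\eps(\tau;z)$ is a contraction of $L^2$. As a map $L^2\to H^2$
it is bounded uniformly in $\tau\in I$ by the lemma, and continuous in
$\tau$ because inversion is continuous. So $1-\eps A(z)$ is an
isomorphism $Y\to X$. Consequently $A_\eps(z)$ is bounded both on $X$
and on $Y$, and is norm continuous in $(\eps,z)$ on both. We put
\[
  B=1-A,\qquad K=(\partial_zB)B^{-1},\qquad
  M=\max_{0\le z\le Z}\|K(z)\|_{L(X)},
\]
and note that $B^{-1}\in\Con^1([0,Z],L(X,Y))$.

\subsection{Evolution system for all frequencies at once}

\begin{proposition}\label{prop:U}
There are unitary operators $U(\tau;z,s)$ on $L^2$, for $\tau\in\R$ and
$z,s\in[0,Z]$, with $U(s,s)=1$ and $U(z,\rho)U(\rho,s)=U(z,s)$. For
every $I$, the family $U(z,s)$ is bounded and strongly continuous both
on $X$ and on $Y$. For $y\in Y$ we have, in $X$,
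\begin{equation}\label{Ueq}
  \partial_zU(z,s)y=iA(z)U(z,s)y,\qquad
  \partial_sU(z,s)y=-iU(z,s)A(s)y .
\end{equation}
\end{proposition}

\begin{proof}
For $\eps>0$, Picard iteration solves
$\partial_zU_\eps(z,s)=iA_\eps(z)U_\eps(z,s)$, $U_\eps(s,s)=1$, in
$L(X)$ and in $L(Y)$. The solution is norm continuous in $(\eps,z,s)$
and obeys the composition law. It acts pointwise in $\tau$, by unitary
operators that do not depend on $I$.

\emph{Claim 1: $U_\eps(z,s)$ is bounded on $Y$, uniformly in
$(\eps,z,s)$.}

Let $W_\eps(z,s)=B(z)U_\eps(z,s)B(s)^{-1}\in L(X)$. Since $B$ commutes
with $A_\eps$, we have $\partial_zW_\eps=(iA_\eps+K)W_\eps$. Variation
of constants and iteration give
\begin{equation}\label{series}
  W_\eps=\sum_{n\ge0}W_\eps^{(n)},\quad W_\eps^{(0)}=U_\eps,\quad
  W_\eps^{(n+1)}(z,s)
  =\int_s^zU_\eps(z,\rho)K(\rho)W_\eps^{(n)}(\rho,s)\,d\rho .
\end{equation}
The $n$th term has norm at most $(M|z-s|)^n/n!$. Hence
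$\|W_\eps\|_{L(X)}\le e^{MZ}$, which proves the claim.

\emph{Claim 2: On $X$, the family $U_\eps(z,s)$ has a strongly
continuous extension to $(\eps,z,s)\in[0,1]\times[0,Z]^2$.}

Let $y\in Y$ and $y_\eps=U_\eps(z,s)y$. By Claim 1,
$\|A_\eps y_\eps\|_X\le\|Ay_\eps\|_X\le C\|y\|_Y$. The resolvent
identity gives $A_\eps-A_\delta=(\eps-\delta)A_\delta A_\eps$, so at
each $\tau$
\[
  \partial_z\inp{y_\eps}{y_\delta}
  =i\inp{(A_\eps-A_\delta)y_\eps}{y_\delta}
  =i(\eps-\delta)\inp{A_\eps y_\eps}{A_\delta y_\delta}.
\]
Since $\|y_\eps-y_\delta\|^2
=2\|y\|^2-2\operatorname{Re}\inp{y_\eps}{y_\delta}$, integration from
$s$ to $z$ yields
\[
  \|y_\eps-y_\delta\|_X^2\le2ZC^2\,|\eps-\delta|\,\|y\|_Y^2 .
\]
Thus $U_\eps(z,s)y$ converges in $X$ as $\eps\to0$, uniformly in
$(z,s)$. By density this holds for all $y\in X$. The limit $U=U_0$
obeys the composition law and is isometric at each $\tau$, hence
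unitary there.

\emph{Claim 3: The extension is also bounded and strongly continuous
on $Y$.}

Define $W_0$ by \eqref{series}, with strong integrals. Products and
integrals of bounded, strongly continuous families are strongly
continuous. By Claim 2, each term of the series is therefore strongly
continuous on $[0,1]\times[0,Z]^2$, and by uniform convergence so is the
sum. The identity $U_\eps(z,s)y=B(z)^{-1}W_\eps(z,s)B(s)y$ for $y\in Y$
thus persists at $\eps=0$, and the claim follows.

Finally, $\|J_\eps y-y\|_X\le\eps\|Ay\|_X$ for $y\in Y$. So $J_\eps(z)$
too is strongly continuous on $X$ up to $\eps=0$, with $J_0=1$. By
Claim 3 we may let $\eps\to0$ in
\[
  U_\eps(z,s)y=y+i\int_s^zJ_\eps(\rho)A(\rho)U_\eps(\rho,s)y\,d\rho .
\]
This gives the first equation in \eqref{Ueq}. The second follows from
the first and $U(z,s+h)-U(z,s)=U(z,s+h)\big(1-U(s+h,s)\big)$.
\end{proof}

\begin{remark}\label{rem:fixed}
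At fixed $\tau$, problem \eqref{CP} has at most one $H^2$-valued
solution in $\Con^1([0,Z],L^2)$, because the difference $w$ of two
solutions satisfies
$\partial_z\|w\|^2=2\operatorname{Re}\inp{iAw}{w}=0$. In particular,
$U(\tau;z,s)$ is the evolution system of \cite{dHHO}.
\end{remark}

\section{Solution of the Cauchy problem}

\begin{proposition}\label{prop:duhamel}
Let $v_0\in Y$, and let $g\in\Con([0,Z],Y)$ or $g\in\Con^1([0,Z],X)$.
Then \eqref{CP} has exactly one solution in
$\Con([0,Z],Y)\cap\Con^1([0,Z],X)$, namely
\begin{equation}\label{duhamel}
  v(z,\tau)=U(\tau;z,0)v_0(\tau)+\int_0^zU(\tau;z,s)g(s,\tau)\,ds .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Ueq}, any such solution satisfies
$\partial_s\big(U(z,s)v(s)\big)=U(z,s)g(s)$, and hence \eqref{duhamel}.
It remains to find one. If $g\in\Con([0,Z],Y)$, take
\[
  v(z)=U(z,0)\Big(v_0+\int_0^zU(0,s)g(s)\,ds\Big).
\]
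The bracket lies in $\Con^1([0,Z],Y)$, so the product rule applies.

If $g\in\Con^1([0,Z],X)$, then $p=B^{-1}g\in\Con^1([0,Z],Y)$. The first
case provides a solution $\tilde v$ with initial value $v_0+ip(0)$ and
right-hand side $p+i\partial_zp$. Then $v=\tilde v-ip$ satisfies
$v(0)=v_0$ and $\partial_zv-iAv=p-Ap=g$.
\end{proof}

We arrive at the main theorem.

\begin{theorem}\label{thm}
Let Assumption \ref{ass} hold, let $u_0\in L^1(\R,H^2)$, and let
\[
  f\in\Con([0,Z],L^1(\R,H^2))\quad\text{or}\quad
  f\in\Con^1([0,Z],L^1(\R,L^2)).
\]
Define $v$ by \eqref{duhamel} with $v_0=\F_tu_0$ and $g=\F_tf$, and put
$u=\F_t^{-1}v$.
\begin{enumerate}
\item[(a)] Suppose that $m\le0$, or that $v_0$ and $g$ vanish for large
  $|\tau|$. Then
  \[
    v\in\Con^1([0,Z],\Con_0(\R,L^2))\cap\Con([0,Z],\Con_0(\R,H^2)),
  \]
  and $u\in\Con^1([0,Z],\Sch'(\R;L^2))$ is an $H^2$-valued strong
  solution.
\item[(b)] For every $m$ we have $v\in\Con([0,Z],\Con_0(\R,L^2))$, and
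  $\chi(\tau)v$ has the regularity in {\rm(a)} for all $\chi\in\D(\R)$.
  For each $\tau$, the function $v(\cdot,\tau)$ is the unique
  $H^2$-valued solution of \eqref{CP} in $\Con^1([0,Z],L^2)$.
\item[(c)] For every $m$, any strong solution with a spectral density
  equals $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By the Riemann--Lebesgue lemma, $\F_t$ maps $L^1(\R,H^s)$ boundedly
into $\Con_0(\R,H^s)$, and the latter embeds continuously in
$\Sch'(\R;H^s)$. Apply Proposition \ref{prop:duhamel} with $I=\R$ or,
respectively, with a bounded $I$ containing the $\tau$-supports of the
data.

(b) The same argument applies to the data $\chi v_0$, $\chi g$, whose
solution is $\chi v$. By unitarity,
$\|v(z,\tau)\|\le\|v_0(\tau)\|+\int_0^Z\|g(s,\tau)\|\,ds$, and this
bound tends to $0$ as $|\tau|\to\infty$. Uniqueness is Remark
\ref{rem:fixed}.

(c) Let $w$ be the difference of the two Fourier transforms. Take $I$
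bounded and put $[w(z),y]=\int_I\inp{w(z,\tau)}{y(\tau)}\,d\tau$, so
that $|[w(z),y]|\le C\|y\|_X$. For $y=\phi(\tau)y_0$ with
$\phi\in\D(I)$ and $y_0\in H^2$, the equation gives
\[
  [w(z),y]=i\int_0^z[w(\rho),A(\rho)y]\,d\rho .
\]
By density, $[w(z),y]$ is continuous in $z$ for all $y\in X$, and the
identity holds for all $y\in Y$. Let $p(z)=U(z,s)y$ with $y\in Y$. The
increment of $[w,p]$ is
\[
  [w(z+h)-w(z),p(z)]+[w(z+h),p(z+h)-p(z)],
\]
so $\partial_z[w,p]=i[w,Ap]+[w,iAp]=0$. Hence
$[w(s),y]=[w(0),p(0)]=0$ for all $s$, $y$ and $I$.
\end{proof}

\paragraph{Consequence for inverse analysis:}
In \cite{dHHO} it is proposed to read a failure of $H^2$-regularity in
a measured wave as evidence of a rough medium. Theorem \ref{thm}
supports this at each frequency for all $m$, and in the time domain
under the conditions of part (a). Without those conditions the
time-domain inference is invalid: the medium in Example
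\ref{ex:growth} is smooth.

\appendix
\section{Two counterexamples}

In both examples $d=2$, $c_0=1$, and $P=\partial_z-iA$. In the first, a
moving bump in the medium accelerates a geometric optics wave packet.

\begin{example}[{\bf Loss of regularity for $m>0$}]\label{ex:growth}
Let $m>0$ and $N=1$. Let $h_1>0$ be a symbol of order $m$ that equals
$4^{km}$ on $I_k=[4^k-1,4^k+1]$ for $k\ge1$. Choose nonnegative
$\chi,\zeta\in\D((-1,0)\times(0,1))$ with $\|\chi\|=1$ and $\zeta=1$
near the support of $\chi$. For each $k$ write $q=2e^{2k^2z}$ and
$\omega=(x_1-2q,\,x_2-k)$, and set
\[
  c_1=\sum_{k\ge1}4^{-km}\zeta(\omega)\frac{-\omega_1}{q+\omega_1},
  \qquad S=k^2(x_1-q)^2,\qquad w_k=\chi(\omega)e^{iS}.
\]
The terms of $c_1$ are nonnegative, have disjoint supports, and are
$O(k^24^{-km})$ in $\Con^1([0,\infty),H^2)$. So Assumption \ref{ass}
holds.

For $\tau\in I_k$ we have $c=q/(x_1-q)$ near the support of $w_k$. There
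$c\nabla S=(q',0)$ and $\partial_zS+c|\nabla S|^2=0$. The eikonal and
transport terms therefore cancel, leaving
\[
  Pw_k=-ie^{iS}\dv\big(c\nabla\chi(\omega)\big),\qquad \|Pw_k\|\le C_0,
\]
with $C_0$ independent of $k$ and $z$. Take $Z=1/(2C_0)$. The unit
vector $y_k=U(\tau;Z,0)w_k(0)$ is independent of $\tau\in I_k$, and
\eqref{duhamel} gives $\|y_k-w_k(Z)\|\le1/2$. Since
$\partial_{x_1}S\ge k^2q$ on the support of $w_k$, one integration by
parts gives
\[
  \tfrac12\le|\inp{y_k}{w_k(Z)}|\le Ce^{-2k^2Z}\|y_k\|_{H^1}.
\]
Also $\|\nabla y_k\|^2\le\|A(\tau;Z)y_k\|$. Thus $\|y_k\|_{H^1}$ and
$\|A(\tau;Z)y_k\|$ grow faster than every power of $4^k$.

Choose a real $\phi\in\D((-1,1))$ with $\int\phi^2=1$, and put
$\phi_k=\phi(\cdot-4^k)$. Take $f=0$ and
$v_0=\sum_kk^{-6}\phi_k(\tau)w_k(0)$. Then $u_0\in L^1(\R,H^2)$, because
$\|w_k(0)\|_{H^2}=O(k^4)$. The function \eqref{duhamel} satisfies
\[
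  v(Z)(\phi_k)=k^{-6}y_k,\qquad
  \partial_zv(Z)(\phi_k)=ik^{-6}A(4^k;Z)y_k .
\]
Each Schwartz seminorm of $\phi_k$ is bounded by a power of $4^k$. So
$\partial_zv(Z)$ is not in $\Sch'(\R;L^2)$, and by the closed graph
theorem $u(Z)$ is not $H^2$-valued.
\end{example}

The second example is a cascade from high to low wave numbers, an idea
familiar from the non-uniqueness constructions of Pli\'s \cite{Pl} and
Christ \cite{Ch}. Here it brings in a wave from infinitely distant
times $t$.

\begin{example}[{\bf A nonzero strong solution with zero data}]
\label{ex:nonunique}
Let $m$ be arbitrary, $Z=1$, $N=2$ and $I=(1,2)$. Take positive symbols
of order $m$ with $h_1=1$ and $h_2=\tau$ on $I$. Put $k_1=10$ and, for
$n\ge1$,
\[
  k_{n+1}=k_n^{30},\quad z_n=2^{-n},\quad \delta_n=k_{n+1}^{-7},\quad
  \beta_n=k_n^{-3/2},\quad R_n=k_n^{5/4}.
\]
The estimates below concern large $n$ and are uniform in $(z,\tau)$.

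\emph{The medium.} Let $\theta$ be smooth and nondecreasing, equal to
$0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let
$0\le\zeta\in\D(\{|x|<2\})$ equal $1$ for $|x|\le1$. Set
\begin{gather*}
  \Gamma_n=\theta\big((z-z_n)/\delta_n\big),\qquad
  \Theta_n=\theta(2z/z_n-3),\\
  \zeta_n=\zeta(x/R_n),\qquad b_n=2+2\cos\big((k_{n+1}-k_n)x_1\big),\\
  c_1=\sum_n\delta_n^3\,\Gamma_n'\,\zeta_nb_n,\qquad
  c_2=\sum_n\beta_n\Theta_n'\,\zeta_n .
\end{gather*}
The terms are nonnegative. Their norms in $\Con^1([0,\infty),H^2)$ are
$O(\delta_nR_nk_{n+1}^2)$ and $O(4^nk_n^{-1/4})$, so Assumption
\ref{ass} holds. We call $[z_n,z_n+\delta_n]$ the $n$th \emph{pulse} and
$[3z_n/2,2z_n]$ the $n$th \emph{shift}. At all other depths $c=1$.

\emph{The waves.} Let $E(s)=e^{is\Delta}$. Split
$\Pi_n=\dv(b_n\nabla\,\cdot\,)$ as $\Pi_n^-+\Pi_n^+$, where
$\Pi_n^-=\dv(e^{-i(k_{n+1}-k_n)x_1}\nabla\,\cdot\,)$. Fix
$0\ne\alpha\in\D(I\times\{|\eta|<1\})$, write $\xi_j=(k_j,0)+\eta$, and
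define $\psi_n(\tau,x)$ by its Fourier transform in $x$:
\begin{equation}\label{psi}
  \widehat\psi_n(\tau,\xi_n)=\alpha(\tau,\eta)\prod_{j<n}
  \frac{i\exp\big(i(z_j+\tau\beta_j)|\xi_j|^2\big)}
       {\delta_j^3\;\xi_j\cdot\xi_{j+1}} .
\end{equation}
This choice gives
$i\delta_n^3\Pi_n^-\psi_{n+1}=E(-z_n-\tau\beta_n)\psi_n$. Put
$w_n=w_n^-+w_n^+$, where
\[
  w_n^-=\Gamma_nE\big(z-2z_n+\tau\beta_n(\Theta_n-1)\big)\psi_n,\qquad
  w_n^+=i\delta_n^3\Gamma_nE(z-z_n)\Pi_n^+\psi_{n+1}.
\]
For $z\le3z_n/2$ we then have
$w_n=i\delta_n^3\Gamma_nE(z-z_n)\Pi_n\psi_{n+1}$.

Call $ae^{ikx_1}F(x_1-p,x_2)$ a \emph{packet} of size $|a|$, wave number
$k$ and center $p$ if $\widehat F$ is supported in the unit disc and $F$
stays in a bounded subset of $\Sch(\R^2)$ as $n,z,\tau$ vary. For
bounded $s$, the operator $E(s)$ preserves size and wave number and
moves the center by $2sk$. The sums $\sum(z_j+2\beta_j)$ and
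$\sum1/k_j$ are finite. So \eqref{psi} shows that $\psi_n$ is a packet
with wave number $k_n$, center $O(k_{n-1})$ and size
\[
  a_n=\prod_{j<n}(\delta_j^3k_jk_{j+1})^{-1}\le k_n^{21},
\]
and that $\|\psi_n\|_X\ge a_n/C\to\infty$. Thus $w_n^-$ is a packet with
wave number $k_n$, and $w_n^+$ is a sum of two packets with wave numbers
$k_{n+1}$ and $2k_{n+1}-k_n$. All these sizes and wave numbers are
bounded by a fixed power of $k_{n-1}$.

\emph{The error.} Define $\sigma_0=0$ and
\[
  \sigma_n=i\delta_n^3\Gamma_n'\Pi_nE(z-z_n)\psi_{n+1},\qquad
  g_n=Pw_n-\sigma_n+\sigma_{n-1}\in\Con([0,1],Y).
\]
We show that $\sum_n\int_0^1\|g_n\|_Y\,dz<\infty$. Before the $n$th
pulse, $g_n=0$. During it,
\[
  g_n=i\delta_n^3\Gamma_n'\Big(
  \big(E(z-z_n)\Pi_n-\Pi_nE(z-z_n)\big)\psi_{n+1}
  -\dv(\zeta_nb_n\nabla w_n)\Big).
\]
On the packets involved, $E(z-z_n)-1=O(\delta_nk_{n+1}^2)$. The large
bracket is therefore $O(\delta_nk_{n+1}^6a_{n+1})$ in $Y$, and the pulse
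contributes $O(a_n/k_{n+1})=O(k_n^{-9})$ to the integral.

After the pulse, $\|g_n\|_Y$ decays faster than every power of $k_n$.
This follows from the rapid decay of a packet away from its center, in
the following three cases; where $c=1$ the waves are exact solutions.
\begin{itemize}
\item The wave $w_n^+$ solves the free equation. For $z\ge3z_n/2$ its
  centers exceed $2^{-n-1}k_{n+1}$, whereas $c=1$ for $|x|\ge2R_n$. The
  same holds for $w_n^-$, with $n-1$ in place of $n$ in these bounds,
  once $z\ge3z_{n-1}/2$.
\item During the $n$th shift, $w_n^-$ has center $O(k_n)$. We may thus
  replace $\zeta_n$ by $1$, which turns $Pw_n^-$ into $0$.
\item During the $(n-1)$th pulse, $w_n^-=E(z-z_{n-1})\psi_n$ has center
  $O(k_{n-1})$. We may thus replace $\zeta_{n-1}$ by $1$, which turns
  $Pw_n^-$ into $-\sigma_{n-1}$.
\end{itemize}

\emph{Summation.} The Fourier transform in $x$ of each packet in $w_n$
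or $\sigma_n$ depends on $\tau$ only through a factor
$\alpha(\tau,\eta)e^{i\tau T}$, where
\[
  T=T(z,\eta)\ge\beta_{n-1}|\xi_{n-1}|^2\ge\tfrac12k_{n-1}^{1/2}.
\]
Integrating by parts in $\tau$ a large fixed number $\nu$ of times, we
obtain
\[
  \|w_n(z)(\phi)\|_{H^2}+\|\sigma_n(z)(\phi)\|_{H^2}
  \le Ck_n^{-1}\|\phi\|_{\Con^\nu([1,2])}.
\]
Hence $w=\sum w_n$ lies in $\Con([0,1],\Sch'(\R;H^2))$. The $\sigma_n$
telescope, so with $g=\sum g_n\in L^1([0,1],Y)$ we get
$w(z)=\int_0^z(iAw+g)\,ds$. By Proposition \ref{prop:duhamel}, applied
to each $g_n$, the function $w^*(z)=\int_0^zU(z,s)g(s)\,ds$ lies in
$\Con([0,1],Y)$ and satisfies the same identity. Thus $v=w-w^*$
satisfies $v(z)=i\int_0^zAv\,ds$, and $\F_t^{-1}v$ is a strong solution
with $u_0=0$ and $f=0$.

It is not zero. The part of $w(1)$ whose spectrum in $x$ lies in the
unit disc about $(k_n,0)$ is
$E(1-z_{n-1})(1+2i\delta_{n-1}^3\Delta)\psi_n$. Its norm in $X$ is at
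least $\|\psi_n\|_X$, which tends to infinity. The corresponding parts
of $w^*(1)$ have norm at most $\|w^*(1)\|_X$.
\end{example}

\end{document}
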